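# A short proof of the vector bundle criterion for the Balian–Low theorem on locally compact abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enstad proved that the Balian–Low theorem holds for a lattice in a second countable locally compact abelian group exactly when a certain line bundle is nontrivial. We give a short proof of his theorem, with all six of its equivalent conditions, using only basic Fourier analysis. The main step averages a four-term identity over a compact group, and turns a nowhere vanishing quasiperiodic function directly into a compact open subgroup. The proof therefore also decides when the bundle is trivial. The Balian–Low theorem for $\mathbb R\times\mathbb Q_p$ follows at once.

## 1. Statements and background

Let $G$ be a second countable locally compact abelian (LCA) group, written additively. Let $\Lambda\subset G$ be a lattice, that is, a discrete cocompact subgroup, with annihilator $\Lambda^\perp\subset\widehat G$. Put
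$$\Delta=\Lambda\times\Lambda^\perp,\qquad X=(G\times\widehat G)/\Delta .$$
The compact group $X$ carries its Haar probability measure. We normalize Haar measure on $G$ so that a Borel fundamental domain $B$ for $\Lambda$ has measure $1$, and give $\widehat G$ the Plancherel measure.

For $z=(a,\chi)\in G\times\widehat G$, let $\pi(z)f(t)=\chi(t)f(t-a)$. The Gabor system $\mathcal G(g)=(\pi(\delta)g)_{\delta\in\Delta}$ is a *frame* if $\sum_\delta|\langle f,\pi(\delta)g\rangle|^2$ lies between two fixed positive multiples of $\|f\|_2^2$ for all $f\in L^2(G)$. The *Feichtinger algebra* is
$$S_0(G)=\Big\{g\in L^2(G):\int_{G\times\widehat G}|\langle g,\pi(z)g\rangle|\,dz<\infty\Big\}.$$

A function $F$ on $G\times\widehat G$ is *quasiperiodic* if
$$F(x+\lambda,\omega\tau)=\overline{\omega(\lambda)}\,F(x,\omega)\qquad\text{for all }(\lambda,\tau)\in\Delta. \tag{1}$$
If $F$ and $F'$ are quasiperiodic, then $|F|$ and $F\overline{F'}$ are functions on $X$. Let $Q$ be the Banach space of continuous quasiperiodic functions, with the supremum norm. The *Zak transform*
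$$Zf(x,\omega)=\sum_{\lambda\in\Lambda}f(x+\lambda)\,\omega(\lambda)$$
is quasiperiodic. For $f\in L^2(G)$ the series is taken in the $L^2$ sense, and "$Zf$ is continuous" means that $Zf$ agrees almost everywhere with an element of $Q$.

Let $E\to X$ be the line bundle obtained from $G\times\widehat G\times\mathbb C$ by the identifications
$$(x,\omega,c)\sim(x+\lambda,\ \omega\tau,\ \overline{\omega(\lambda)}c),\qquad(\lambda,\tau)\in\Delta .$$
Finally, let $\mathcal E$ be the Heisenberg module of $\Delta$. It is a completion of $S_0(G)$, whose definition is recalled in Section 5.

**Theorem 1.** *The following are equivalent.*

- (i) *The bundle $E$ is trivial.*
- (ii) *The module $\mathcal E$ is singly generated.*
- (iii) *Some $F\in Q$ has no zero.*
- (iv) *For some $g\in L^2(G)$, $Zg$ is continuous and has no zero.*
- (v) *For some $g\in L^2(G)$, $Zg$ is continuous and $\mathcal G(g)$ is a frame.*
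- (vi) *For some $g\in S_0(G)$, $\mathcal G(g)$ is a frame.*
- (vii) *$G$ has a compact open subgroup.*

The Balian–Low statement for $(G,\Lambda)$ is the negation of (vi).

**Theorem 2.** *The Zak transform is an isomorphism of Hilbert $C(X)$-modules from $\mathcal E$ onto $Q\cong\Gamma(E)$, the module of continuous sections of $E$. It identifies $\mathcal E$ with $\{f\in L^2(G):Zf\text{ is continuous}\}$.*

### Previous results

Kaniuth and Kutyniok [KK] proved that (iv) fails when $G$ is compactly generated and has noncompact identity component. They also observed that (iii)–(v) are equivalent. Balan [B] related the Balian–Low theorem on $\mathbb R$ to vector bundles.

The equivalence of (i)–(vi), stated there for their negations, is Enstad's main theorem [E, Theorems B and 5.4]. Theorem 2 is [E, Theorem A and Proposition 5.3]. His proof uses frames in Hilbert $C^*$-modules, the Serre–Swan theorem, the description of generators of Heisenberg modules from [AE], and spectral invariance [GL]. His application to $\mathbb R\times\mathbb Q_p$ [E, Theorem C] also uses a classification of vector bundles over the square of a solenoid.

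Enstad, Jakobsen, Luef and Omland [EJLO] later proved that (iv) and (vi) hold exactly when the identity component of $G$ is compact, a condition equivalent to (vii). In that case they obtained orthonormal bases. Their proof uses the structure theory of LCA groups, the density theorem, and a deformation theorem for Gabor frames that rests on duality theory and on the existence of dual windows in $S_0(G)$. Their Balian–Low theorem covers all lattices of volume one in $G\times\widehat G$; like [E], we treat only $\Lambda\times\Lambda^\perp$. The recent common-zero theorems of [DLT] and [CKP] concern $G=\mathbb R^d$.

### What is new

Theorems 1 and 2 are thus known, and the contribution is the proof. It runs through one cycle,
$$\text{(iii)}\Rightarrow\text{(vii)}\Rightarrow\text{(vi)}\Rightarrow\text{(v)}\Rightarrow\text{(iv)}\Rightarrow\text{(iii)},$$
and uses none of the results listed above. To my knowledge, the direct proof of (iii)⇒(vii) in Lemma 5 is new. It replaces both the solenoid computation of [E] and, for these lattices, the deformation argument of [EJLO].

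Apart from the definition of $\mathcal E$, we assume only Haar measure, Pontryagin duality and Plancherel's theorem. We use twice the fact that *the annihilator of an open subgroup is compact*: it is the dual of the discrete quotient group.

## 2. The Zak transform

The material in this section is classical [W, F, G]. We include proofs to keep the argument self-contained.

A quasiperiodic function can be prescribed freely on $B\times(\widehat G/\Lambda^\perp)=B\times\widehat\Lambda$, which as a measure space is $X$. If we write $G=B\times\Lambda$, then $Z$ is the Fourier transform in the second variable. So $Z$ is unitary from $L^2(G)$ onto the space of measurable quasiperiodic functions with $\int_X|F|^2<\infty$. In particular, $|Zf|$ can be any nonnegative function in $L^2(X)$. If $f\in C_c(G)$, the series for $Zf$ is locally finite, so $Zf\in Q$.

Substitution in the definition gives
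$$Z(\pi(a,\chi)f)(x,\omega)=\chi(x)\,Zf(x-a,\omega\chi). \tag{2}$$
Thus the functions $|Z\pi(z)f|$ are exactly the translates of $|Zf|$ on $X$.

For $\delta=(\lambda,\tau)\in\Delta$, put $e_\delta(x,\omega)=\tau(x)\omega(\lambda)$. These are the characters of $X$, so they form an orthonormal basis of $L^2(X)$. By (1), (2) and unitarity,
$$Z\pi(\delta)g=e_\delta\, Zg,\qquad \langle f,\pi(\delta)g\rangle=\int_X Zf\,\overline{Zg}\;\overline{e_\delta}. \tag{3}$$

**Lemma 3.** *Suppose $Zg\in Q$. Then $\mathcal G(g)$ is a frame if and only if $Zg$ has no zero.*

*Proof.* By (3) and Parseval's identity,
$$\sum_{\delta\in\Delta}|\langle f,\pi(\delta)g\rangle|^2=\int_X|Zf|^2|Zg|^2 .$$
Since $|Zf|$ is arbitrary and $|Zg|$ is continuous, the optimal frame bounds are $\min_X|Zg|^2$ and $\max_X|Zg|^2$. ∎

**Lemma 4.** *If $g\in S_0(G)$, then $Zg\in Q$.*

*Proof.* This is the usual argument for the minimality of $S_0$. Assume $g\ne0$, and choose $h\in C_c(G)$ with $\langle h,g\rangle=1$. The function $c(z)=\langle g,\pi(z)g\rangle$ is integrable. For $f\in L^2(G)$, Plancherel's theorem in the variable $\chi$ of $z=(a,\chi)$ gives
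$$\int c(z)\,\langle\pi(z)h,f\rangle\,dz=\iint g(t)\,\overline{g(t-a)}\,h(t-a)\,\overline{f(t)}\,dt\,da=\langle g,f\rangle. \tag{4}$$
Define
$$F(x,\omega)=\int c(z)\,(Z\pi(z)h)(x,\omega)\,dz .$$
By (2), the second factor is jointly continuous, quasiperiodic in $(x,\omega)$, and bounded by $\|Zh\|_\infty$. So $F\in Q$ by dominated convergence. By Fubini's theorem and (4), $\int_XF\,\overline{Zf}=\langle g,f\rangle$ for every $f$. Since $Z$ is unitary, $F=Zg$. ∎

## 3. The two main steps

**Lemma 5.** *If some $F\in Q$ has no zero, then $G$ has a compact open subgroup.*

*Proof.* For $a\in G$ and $\chi\in\widehat G$, put
$$u_a(x,\omega)=\frac{F(x+a,\omega)}{F(x,\omega)},\qquad v_\chi(x,\omega)=\chi(x)\,\frac{F(x,\omega\chi)}{F(x,\omega)} .$$
By (1), both are $\Delta$-periodic, so they are functions on $X$. Cancelling the values of $F$ gives
$$\chi(a)=\frac{u_a(x,\omega)}{u_a(x,\omega\chi)}\cdot\frac{v_\chi(x+a,\omega)}{v_\chi(x,\omega)}. \tag{5}$$

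The functions $u$ and $v$ are jointly continuous, $u_0=v_1=1$, and $X$ is compact. Hence there are identity neighbourhoods $U\subset G$ and $V\subset\widehat G$ such that, for $a\in U$ and $\chi\in V$, the principal arguments $\alpha=\operatorname{Arg}u_a$ and $\beta=\operatorname{Arg}v_\chi$ are continuous functions $X\to(-\pi/4,\pi/4)$. For such $a$ and $\chi$,
$$\operatorname{Arg}\chi(a)=\big[\alpha(x,\omega)-\alpha(x,\omega\chi)\big]+\big[\beta(x+a,\omega)-\beta(x,\omega)\big],$$
because the two sides agree modulo $2\pi$ by (5), and the right side lies in $(-\pi,\pi)$.

Integrate over $X$. Each bracket has integral zero by translation invariance. Therefore $\chi(a)=1$ for all $a\in U$ and $\chi\in V$.

Let $K\subset G$ be the annihilator of the open subgroup generated by $V$. Then $K$ is compact, and it is open because it contains $U$. ∎

**Lemma 6.** *If $G$ has a compact open subgroup $K$, there is $g\in C_c(G)\cap S_0(G)$ with $|Zg|\equiv1$.*

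*Proof.* Let $h=\mathbf 1_K\in C_c(G)$, and let $n$ be the order of the finite group $K\cap\Lambda$. If $x\notin K+\Lambda$, then $Zh(x,\omega)=0$. If $x\in K$, then $Zh(x,\omega)=\sum_{\lambda\in K\cap\Lambda}\omega(\lambda)$, which is $n$ for $\omega\in(K\cap\Lambda)^\perp$ and $0$ otherwise. So
$$|Zh|=n\,\mathbf 1_Y,\qquad Y=\big((K+\Lambda)\times(K\cap\Lambda)^\perp\big)/\Delta .$$
The subgroup $Y$ of $X$ is open, since $|Zh|$ is continuous. It therefore has finitely many cosets $Y_1,\dots,Y_m$. By (2), we can choose $z_j$ with $|Z\pi(z_j)h|=n\mathbf 1_{Y_j}$. The cosets partition $X$, so
$$g=\frac1n\sum_{j=1}^m\pi(z_j)h$$
satisfies $|Zg|\equiv1$.

It remains to check that $g\in S_0(G)$. The function $|\langle h,\pi(z)h\rangle|$ is a constant multiple of the indicator of the compact set $K\times K^\perp$. Since $\pi$ is multiplicative up to unimodular constants, $|\langle g,\pi(z)g\rangle|$ is bounded by a finite sum of translates of this function. Hence it is integrable. ∎

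*Sources of the ideas.* Lemma 5 is a finite-difference version of integrating curvature; compare [E, Example 5.6] for $\mathbb R^n$. Adding small phase increments around rectangles is a familiar device on the two-torus [FHS, NO], and a related obstruction occurs for almost commuting unitaries [EL]. Averaging against Haar measure removes the need for paths, derivatives or a grid. The use of $\mathbf 1_K$ as a window goes back to Gröchenig [G].

## 4. Proof of Theorem 1, apart from (ii)

**(i)⇔(iii).** Since $\Delta$ is discrete, $G\times\widehat G\to X$ is a covering map, and each of its sheets $W$ gives a local trivialization $W\times\mathbb C$ of $E$. Every section of $E$ has the form
$$[x,\omega]\mapsto[x,\omega,F(x,\omega)] \tag{6}$$
for a unique function $F$. Such a formula is well defined exactly when (1) holds. In the local trivializations, the section is continuous exactly when $F$ is. Thus (6) identifies $Q$ with $\Gamma(E)$. A line bundle is trivial if and only if it has a continuous section with no zero.

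**(iii)⇒(vii)** is Lemma 5.

**(vii)⇒(vi)** follows from Lemmas 6 and 3. By (3), the frame obtained is even an orthonormal basis.

**(vi)⇒(v)** is Lemma 4.

**(v)⇒(iv)** is Lemma 3.

**(iv)⇒(iii)** holds with $F=Zg$. ∎

**Corollary 7.** *If $G$ has noncompact identity component, then for every lattice $\Lambda$ the bundle $E$ is nontrivial, and no $g\in S_0(G)$ generates a frame $\mathcal G(g)$. This applies in particular to $G=\mathbb R\times\mathbb Q_p$ with the diagonal lattice $\mathbb Z[1/p]$.*

*Proof.* An open subgroup is also closed, so it contains the identity component as a closed subset. It therefore cannot be compact, and (vii) fails. ∎

## 5. The Heisenberg module

We recall the definition [R, JL]. The space $S_0(G)$ is a module over the convolution algebra $\ell^1(\Delta)$, with an $\ell^1(\Delta)$-valued inner product:
$$b\cdot f=\sum_{\delta\in\Delta}b(\delta)\,\pi(\delta)f,\qquad [f,g](\delta)=\langle f,\pi(\delta)g\rangle .$$
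There is no twisting, because $\pi$ is multiplicative on $\Delta$. The Fourier transform $\phi(b)=\sum_\delta b(\delta)e_\delta$ identifies $C^*(\Delta)$ with $C(X)$. The Heisenberg module $\mathcal E$ is the Hilbert $C(X)$-module obtained by completing $S_0(G)$ in the norm $\|\phi([f,f])\|_\infty^{1/2}$.

The space $Q$ is a Hilbert $C(X)$-module under pointwise multiplication, with inner product $F\overline{F'}$. The map (6) carries this structure to that of $\Gamma(E)$, where the fibres of $E$ inherit the inner product of $\mathbb C$.

**Proof of Theorem 2.** Let $f,g\in S_0(G)$ and $b\in\ell^1(\Delta)$. Lemma 4 gives $Zf,Zg\in Q$, and (3) gives
$$Z(b\cdot f)=\phi(b)\,Zf,\qquad \phi([f,g])=Zf\,\overline{Zg}.$$
The second identity holds because both sides are continuous and have the same Fourier coefficients. So the module norm of $f$ is $\|Zf\|_\infty$, and $Z$ extends to an isomorphism of $\mathcal E$ onto a closed submodule $M\subset Q$.

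To show that $M=Q$, we use finitely many shifts of one window, as in [E]. First, $S_0(G)$ contains a nonzero function. Take $g=k*k$ with $k\in C_c(G)$ nonnegative and nonzero. Then $\widehat g=\widehat k^{\,2}$ is integrable. The quantity $\int|\langle g,\pi(a,\chi)g\rangle|\,d\chi$ is the $L^1$ norm of the Fourier transform of $g\,\overline{g(\cdot-a)}$. It is at most $\|\widehat g\|_1^2$, and it vanishes for $a$ outside a compact set. So $g\in S_0(G)$. Every $\pi(z)g$ also lies in $S_0(G)$, because time-frequency shifts commute up to unimodular constants.

Finitely many translates of the nonempty open set $\{|Zg|>0\}$ cover $X$. By (2), there are shifts $g_1,\dots,g_r$ of $g$ such that $s=\sum_j|Zg_j|^2$ is positive everywhere. Every $F\in Q$ then satisfies
$$F=\sum_{j=1}^r\frac{F\,\overline{Zg_j}}{s}\;Zg_j\in M,$$
since the coefficients belong to $C(X)$.

Finally, $\|f\|_2\le\|Zf\|_\infty$ for $f\in S_0(G)$, so the inclusion $S_0(G)\subset L^2(G)$ extends continuously to a map $\iota:\mathcal E\to L^2(G)$. By continuity, our isomorphism $\mathcal E\to Q$ equals $Z\circ\iota$. Hence $\iota$ is injective, with image $Z^{-1}(Q)$. ∎

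**Proof of (ii)⇔(iii).** By Theorem 2, we may replace $\mathcal E$ by $Q$. If $F\in Q$ has no zero, then every $F'\in Q$ equals $(F'/F)F$ with $F'/F\in C(X)$. So $F$ generates $Q$. If $F$ vanishes at a point, then so does every element of the closed submodule it generates. That submodule is not $Q$, because the functions $Zg_j$ above have no common zero. This completes the proof of Theorem 1. ∎

**Remark.** Second countability is not used in Lemma 5, in the construction of $g\in C_c(G)$ with $|Zg|\equiv1$, or in (6). So (i), (iii) and (vii) are equivalent for a lattice in *any* LCA group. For zeros of continuous quasiperiodic functions, this removes both the compact generation assumed in [KK] and the second countability assumed in [EJLO].
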